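\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\slgrp}{\mathrm{SL}}

\begin{document}

\title{Tame sets in homogeneous spaces via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andrist and Ugolini on the existence of strongly tame sets in quotients of linear algebraic groups by reductive subgroups. The main step writes down a tame set for an arbitrary non-trivial action of $\slgrp_2(\CC)$ on a smooth affine variety. The method also covers quasi-affine homogeneous spaces.
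\end{abstract}

\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR88} called a subset of $\CC^n$, $n \geq 2$, \emph{tame} if some holomorphic automorphism carries it onto $\NN \times \{0\}^{n-1}$, where $\NN = \{1,2,\dots\}$. Two extensions of this notion to complex manifolds are in use: a weak one, due to Winkelmann \cite{Win19a}, and a strong one, due to Andrist and Ugolini. Only the latter concerns us here.

\begin{definition}[\cite{AU19}]
An infinite closed discrete subset $A$ of a complex manifold $X$ is \emph{(strongly) tame} if each injection $A \to A$ is the restriction of a holomorphic automorphism of $X$.
\end{definition}

Tame sets were found in linear algebraic groups in \cite{AU19}, and then in their homogeneous spaces in \cite{AU22}. The purpose of this note is to give a simpler proof of the second result.

\begin{theorem}[{\cite[Theorem 1.5]{AU22}}]
\label{mainthm}
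Let $R$ be a closed reductive subgroup of a complex linear algebraic group $G$. Then $G/R$ contains a tame set, unless its connected components are points, copies of $\CC$, or copies of $\CC^\ast$.
\end{theorem}

Neither $G$ nor $R$ is assumed to be connected. The case of a finite quotient $G/R$ is tacitly excluded in \cite{AU22}.

The original proof treats $\slgrp_2(\CC)$, $\slgrp_2(\CC)/\CC^\ast$ and their finite quotients one at a time. To reach these cases it uses a theorem of Donzelli, Dvorsky and Kaliman \cite{DDK10} on fixed point free non-degenerate $\slgrp_2(\CC)$-actions, and it extends invariant functions from a closed orbit to the ambient space. Further cases rely on a theorem from \cite{AU19} about commuting vector fields.

Recently, Dvorsky \cite{Dvo26} proved much more than existence when $G$ is semisimple and $R$ is connected or of positive dimension modulo the kernel of the action. For instance, weak and strong tameness then agree. His Theorem B(b) gives a sequence whose self-injections are realized by two flows. His main construction, in rank at least two, uses a highest weight function and one of its Weyl translates. Finite non-trivial stabilizers are left outside his argument.

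Our observation is that \emph{any} non-trivial action of $\slgrp_2(\CC)$ will do, and that nothing has to be known about its orbits or stabilizers. Such an action gives an equivariant map to a space of binary forms. This map supplies globally defined invariants for the unipotent and the diagonal subgroup. Since the product of these two subgroups is again a group, two shears are enough. The only remaining spaces are the products $\CC^k \times (\CC^\ast)^m$.

The other ingredients are not new. Moving a sequence by shears with interpolated coefficients goes back to \cite[Proposition 3.1]{RR88}. Lemma \ref{twoflows} is a version of this device, and close relatives appear in \cite[Lemmas 5.1 and 5.3]{AU19}, \cite[Section 6]{Win19b} and \cite{Dvo26}. We split off the unipotent radical as in \cite{DDK10} and \cite{AU22}. No result from these papers is used in the proofs.

\bigskip

Section \ref{secflows} contains a criterion for tameness, which is applied to $\slgrp_2(\CC)$-actions in Section \ref{secsl2}. Theorem \ref{mainthm} is deduced in Section \ref{sechom}. Section \ref{secmisc} discusses the exceptional cases and quasi-affine spaces.

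\bigskip

Two classical facts make up all of the analysis that is needed.

\begin{remark}
\label{basics}
By a \emph{flow} on a complex manifold $X$ we mean a holomorphic action $(s,x) \mapsto \varphi_s(x)$ of $(\CC,+)$.
\begin{enumerate}
\item If $h \in \hol(X)$ is invariant under $\varphi$, then the \emph{shear} $x \mapsto \varphi_{h(x)}(x)$ is a holomorphic automorphism of $X$. Its inverse is $x \mapsto \varphi_{-h(x)}(x)$.
\item If the numbers $w_n \in \CC$ are pairwise distinct and $|w_n| \to \infty$, then there is an entire function with arbitrarily prescribed values at the $w_n$. See \cite[Theorem 15.13]{Rud87}.
\end{enumerate}
\end{remark}

\section{Tame sets from a pair of flows}
\label{secflows}

\begin{lemma}
\label{twoflows}
Let $\varphi$ and $\psi$ be flows on a complex manifold $X$. Let $f \in \hol(X)$ be invariant under $\varphi$, and let $g \in \hol(X)$ be invariant under $\psi$. Suppose that $(a_n)_{n \in \NN}$ is a sequence in $X$ such that
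\begin{enumerate}[label=\textup{(\roman*)}]
\item both $|f(a_n)|$ and $|g(a_n)|$ increase strictly to $\infty$,
\item for all $n, m \in \NN$ there are $s,t \in \CC$ with $a_m = \psi_t(\varphi_s(a_n))$.
\end{enumerate}
Then $\{a_n : n \in \NN\}$ is tame.
\end{lemma}

\begin{proof}
By (i), the points $a_n$ are distinct and form a closed discrete set. Let $\ell \colon \NN \to \NN$ be injective. By (ii), there are $s_n, t_n \in \CC$ with
\[
c_n := \varphi_{s_n}(a_n) = \psi_{-t_n}(a_{\ell(n)}).
\]
Then $g(c_n) = g(a_{\ell(n)})$. Hence each of the sequences $f(a_n)$ and $g(c_n)$ has distinct terms and tends to infinity. Choose entire functions $\alpha, \beta$ with $\alpha(f(a_n)) = s_n$ and $\beta(g(c_n)) = t_n$ for all $n$. The shear $x \mapsto \varphi_{\alpha(f(x))}(x)$ sends $a_n$ to $c_n$, and the shear $x \mapsto \psi_{\beta(g(x))}(x)$ sends $c_n$ to $a_{\ell(n)}$.
\end{proof}

We recover \cite[Corollary 5.2]{AU19}.

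\begin{cor}
\label{products}
If $k + m \geq 2$, then $\CC^k \times (\CC^\ast)^m$ contains a tame set.
\end{cor}

\begin{proof}
Let $\varphi$ act on the coordinate $z_1$ alone and $\psi$ on the coordinate $z_2$ alone, by $z \mapsto z + s$ on a factor $\CC$ and by $z \mapsto e^s z$ on a factor $\CC^\ast$. Apply Lemma \ref{twoflows} with $f = z_2$, $g = z_1$ and $a_n = (n,n,1,\dots,1)$.
\end{proof}

\section{The group $\slgrp_2(\CC)$ and its actions}
\label{secsl2}

Let $V_d$ be the space of homogeneous polynomials of degree $d$ in a row vector $v \in \CC^2$, with $\gamma \in \slgrp_2(\CC)$ acting by $(\gamma Q)(v) = Q(v\gamma)$. Recall that every finite-dimensional representation of $\slgrp_2(\CC)$ is a direct sum of irreducible ones, and that these are the $V_d$, $d \geq 0$. Recall also that for an algebraic action on a variety $X$, the ring of regular functions $\CC[X]$ is a union of finite-dimensional representations \cite[Section 1]{Bri10}.

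\begin{proposition}
\label{sl2tame}
A smooth quasi-affine variety $X$ with a non-trivial algebraic action of $\slgrp_2(\CC)$ contains a tame set.
\end{proposition}

\begin{proof}
Regular functions separate the points of $X$, so the action on $\CC[X]$ is non-trivial. Hence $\CC[X]$ contains an irreducible submodule $E$ with $E^\ast \cong V_d$ for some $d \geq 1$. Evaluating the elements of $E$ at $x \in X$ defines an equivariant morphism $X \to V_d$, $x \mapsto P_x$, which is not identically zero. Equivariance means that
\[
P_{\gamma x}(v) = P_x(v \gamma).
\]
Every non-zero row vector is of the form $(0,1)\gamma$, so there is a point $x_0 \in X$ with $c := P_{x_0}(0,1) \neq 0$.

Consider the flows and the functions
\begin{align*}
\varphi_s(x) &= \begin{pmatrix} 1 & s \\ 0 & 1 \end{pmatrix} \cdot x,
& f(x) &= P_x(0,1), \\
\psi_t(x) &= \begin{pmatrix} e^{-t} & 0 \\ 0 & e^{t} \end{pmatrix} \cdot x,
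& g(x) &= P_x(1,0) \, P_x(0,1).
\end{align*}
The first matrix fixes the row $(0,1)$, so $f$ is invariant under $\varphi$. The second multiplies the two factors of $g$ by $e^{-dt}$ and $e^{dt}$, so $g$ is invariant under $\psi$. Put
\[
a_n = \begin{pmatrix} 1/n & 1 \\ 0 & n \end{pmatrix} \cdot x_0, \qquad n \in \NN.
\]
Any two of these points are related by an upper triangular matrix in $\slgrp_2(\CC)$, and every such matrix acts as $\psi_t \circ \varphi_s$ for suitable $s,t$. This is condition (ii) of Lemma \ref{twoflows}. By homogeneity,
\[
f(a_n) = P_{x_0}(0,n) = c \, n^d,
\qquad
g(a_n) = P_{x_0}(1/n,1) \, P_{x_0}(0,n) = c \, P_{x_0}(1,n).
\]
These are polynomials in $n$ of degree $d \geq 1$, with leading coefficients $c$ and $c^2$. Their squared moduli are thus non-constant real polynomials in $n$ with positive leading coefficients. Therefore condition (i) holds once finitely many $a_n$ are discarded, and the lemma applies.
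\end{proof}

\section{Tame sets in affine homogeneous spaces}
\label{sechom}

We use the following standard facts about a connected complex linear algebraic group $G$ with unipotent radical $U$ and a closed reductive subgroup $R$.
\begin{enumerate}[label=(\Alph*)]
\item There is a connected reductive subgroup $L \supseteq R$ such that multiplication $U \times L \to G$ is an isomorphism of varieties. As a variety, $U \cong \CC^k$ for some $k \geq 0$. This is Mostow's decomposition \cite{Mos56}, see also \cite[Chapter VIII]{Hoc81}.
\item The quotient $L/R$ of a reductive group by a reductive subgroup is affine \cite{Mat60, Ric77}.
\item For a connected reductive group $L$, the quotient $L/[L,L]$ is a torus, and $[L,L]$ is generated by the images of algebraic homomorphisms $\slgrp_2(\CC) \to L$, one for each root \cite[Chapters 7 and 8]{Spr98}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mainthm}]
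The components of $G/R$ are the translates of $G^0/(G^0 \cap R)$, where $G^0$ is the identity component of $G$. The group $G^0 \cap R$ is reductive, as it has finite index in $R$. An automorphism of one component extends by the identity to the others, so we may assume that $G$ is connected. By (A) and (B),
\[
G/R \cong \CC^k \times L/R,
\]
and this variety is affine.

If $[L,L] \not\subseteq R$, then by (C) there is a homomorphism $\slgrp_2(\CC) \to G$ whose image is not contained in $R$. The resulting action on $G/R$ moves the base point, and Proposition \ref{sl2tame} gives a tame set.

If $[L,L] \subseteq R$, then $L/R$ is a quotient group of the torus $L/[L,L]$, hence a torus. Thus $G/R \cong \CC^k \times (\CC^\ast)^m$. For $k + m \geq 2$, Corollary \ref{products} gives a tame set. For $k+m \leq 1$, the space is a point, $\CC$ or $\CC^\ast$.
\end{proof}

\section{Miscellanea}
\label{secmisc}

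\begin{remark}
None of the exceptional spaces in Theorem \ref{mainthm} contains a tame set. This is clear for a finite space. Otherwise, a tame set would have five points in a single component $\CC$ or $\CC^\ast$. An automorphism fixing three of them and exchanging the other two would restrict to a non-trivial M\"obius transformation with three fixed points, which is impossible. So $G/R$ contains a tame set if and only if $\dim G/R \geq 2$.
\end{remark}

\begin{example}
For $X = \slgrp_2(\CC)/R$, any non-zero $R$-invariant form $Q \in V_d$, $d \geq 1$, gives the map $P_{\gamma R}(v) = Q(v\gamma)$ needed in the proof of Proposition \ref{sl2tame}. Write $v = (\xi,\eta)$. One can take $Q = \xi\eta$ for the diagonal torus, $Q = \xi^2\eta^2$ for its normalizer, and the product of the $R$-translates of $\xi$ for a finite group $R$. These are the spaces considered in \cite[Section 2]{AU22}.
\end{example}

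Reductivity of the stabilizer can be replaced by a weaker assumption. For this we use Rosenlicht's theorem: a homogeneous variety of a connected solvable complex linear algebraic group is isomorphic to $\CC^k \times (\CC^\ast)^m$ for some $k, m \geq 0$. See \cite{Ros63} or \cite[Theorem 1]{Bri21}.

\begin{theorem}
Let $H$ be a closed algebraic subgroup of a complex linear algebraic group $G$. If $G/H$ is quasi-affine and has dimension at least $2$, then it contains a tame set.
\end{theorem}

\begin{proof}
As before, we may assume that $G$ is connected. Write $G = UL$ as in (A), taking $R$ trivial. If $[L,L]$ acts non-trivially on $G/H$, we conclude by (C) and Proposition \ref{sl2tame}. Otherwise, let $Z$ be the identity component of the center of $L$. Since $L = Z \, [L,L]$, the connected solvable group $UZ$ acts transitively on $G/H$. Now Rosenlicht's theorem and Corollary \ref{products} apply.
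\end{proof}

\end{document}
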